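\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{\rm\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\rm\bf Proposition}
\newtheorem{lemma}[theorem]{\rm\bf Lemma}
\newtheorem{corollary}[theorem]{\rm\bf Corollary}
\newtheorem{definition}[theorem]{\rm\bf Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}

\title{The bending data on the boundary of convex hulls of quasicircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u:\RP^1\to\partial_\infty\HH^3$ be a parameterized quasicircle. The two boundary components of its convex hull are bent along measured laminations, which $u$ pulls back to $\HH^2$. We prove that two laminations which strongly fill $\HH^2$ arise in this way if and only if, for some $\epsilon>0$, each gives mass at most $\pi-\epsilon$ to every segment of length $\epsilon$. The corresponding quasicircles are exactly those whose M\"obius images do not accumulate on a round circle. This is a universal form of the Bonahon--Otal theorem, and the hyperbolic counterpart of a theorem of Merlin and Schlenker in anti-de Sitter space.

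With no filling hypothesis, the same condition characterizes the laminations that occur on one side when $u$ extends conformally to the other side. The proofs combine quasifuchsian approximation with an a priori estimate that does not depend on the genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The bending problem for quasifuchsian manifolds}

The convex core of a quasifuchsian manifold which is not Fuchsian is bounded by two surfaces. Each is intrinsically hyperbolic and is bent along a measured lamination \cite{thurston,EM}. Thurston conjectured that this pair of laminations determines the manifold.

Bonahon and Otal \cite{BO} found which pairs occur: the two laminations must fill the surface, and their closed leaves must have weight less than $\pi$. Their theorem covers manifolds with incompressible boundary, and Lecuire \cite{lecuire} removed that restriction. Uniqueness was proved in \cite{BO} for weighted multicurves, and by Dular and Schlenker \cite{DS1} in general. A finite analog of these results is Rivin's description of the dihedral angles of ideal polyhedra \cite{rivin}.

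The same problem can be posed in anti-de Sitter geometry. There, Bonsante and Schlenker \cite{BSch} showed that every filling pair is realized, with no restriction on the weights.

\subsection{The bending problem for quasicircles}

We now remove the group. A \emph{parameterized $K$-quasicircle} is the restriction $u$ to $\RP^1$ of a $K$-quasiconformal homeomorphism of $\CP^1=\partial_\infty\HH^3$. The convex hull of its image has an upper and a lower boundary component. Their bending lines have endpoints on the curve, so $u$ pulls the bending measures back to two measured laminations $\lambda_+(u),\lambda_-(u)$ on $\HH^2$. The universal bending problem asks which pairs are obtained. It belongs to the conjectural picture described in \cite{BDMS,MS,survey}.

Merlin and Schlenker \cite{MS} proved that, in anti-de Sitter space, any two bounded laminations which strongly fill (see below) are realized by a quasicircle. To our knowledge, the corresponding question in $\HH^3$ has remained open. We answer it here.

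For a measured lamination $\lambda$ on $\HH^2$ and a geodesic segment $s$, write $\lambda[s]$ for the mass of the leaves meeting $s$, and $i(\lambda,s)$ for the mass of those crossing it transversally.

\begin{definition}
Let $\epsilon\in(0,1]$. The lamination $\lambda$ is \emph{$\epsilon$-admissible} if $\lambda[s]\leq\pi-\epsilon$ for every segment $s$ of length at most $\epsilon$. It is \emph{admissible} if this holds for some $\epsilon$.

Two laminations $\lambda_+,\lambda_-$ \emph{strongly fill}, with constants $L,c>0$, if $i(\lambda_+,s)+i(\lambda_-,s)\geq c$ for every segment $s$ of length $L$.

A Jordan curve in $\CP^1$ is \emph{uniformly non-round} if no round circle is a Hausdorff limit of its images under M\"obius transformations.
\end{definition}

For laminations lifted from a closed surface, admissibility and strong filling are the two conditions of Bonahon and Otal.

\begin{theorem}\label{tm:main}
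\begin{enumerate}[(i)]
\item For every parameterized quasicircle $u$, the laminations $\lambda_+(u)$ and $\lambda_-(u)$ are admissible. They strongly fill if and only if the image of $u$ is uniformly non-round.
\item Let $\lambda_+,\lambda_-$ be $\epsilon$-admissible measured laminations on $\HH^2$ which strongly fill with constants $L,c$. There is a parameterized $K$-quasicircle $u$ with $\lambda_\pm(u)=\lambda_\pm$, where $K$ depends only on $\epsilon,L,c$.
\end{enumerate}
\end{theorem}

Admissibility cannot be weakened to boundedness together with weights less than $\pi$. To see this, lift a filling pair of weighted multicurves from a closed surface, and let the weights of a sequence of lifted leaves increase to $\pi$. By (i), the resulting pair is not realized by any parameterized quasicircle.

If the filling is not uniform, we still obtain a Jordan curve.

\begin{theorem}\label{tm:jordan}
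Let $\lambda_+,\lambda_-$ be admissible measured laminations on $\HH^2$. Suppose that $i(\lambda_+,r)+i(\lambda_-,r)=\infty$ for every geodesic ray $r$. Then there is an embedding $u:\RP^1\to\CP^1$ with $\lambda_\pm(u)=\lambda_\pm$.
\end{theorem}

\subsection{Prescribing the conformal structure on one side}

One of the two laminations can be replaced by the conformal structure at infinity. No filling condition is then needed, and we get a complete description of the bending laminations over the universal Bers slice.

\begin{theorem}\label{tm:bers}
A measured lamination $\lambda$ on $\HH^2$ is admissible if and only if $\lambda=\lambda_+(u)$ for a parameterized quasicircle $u$ which extends conformally to the lower half-plane. If $\lambda$ is $\epsilon$-admissible, then $u$ can be chosen to be a $K$-quasicircle with $K$ depending only on $\epsilon$.
\end{theorem}

These theorems concern existence, and we make no claim about uniqueness. Nor do we characterize the pairs $\lambda_\pm(u)$ for quasicircles which fail to be uniformly non-round.

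\subsection{Recent related results}

Our strategy comes from Chen and Schlenker \cite[Section 5]{CS}, who prescribe induced metrics or third fundamental forms on the boundary of unbounded convex domains in $\HH^3$. Following an approach of Bonsante, Danciger, Maloni and Schlenker \cite{BDMS}, they approximate the data by data invariant under surface groups, keeping the bounds uniform. They realize each approximation in a quasifuchsian manifold and pass to the limit.

In \cite{CS} the approximating curves are uniform quasicircles because the gluing at infinity is prescribed and the principal curvatures are bounded. Neither is available for bending laminations. The compactness theorem of \cite{BO} does not help either, since it concerns a fixed manifold while our genus tends to infinity. The new ingredient is Proposition \ref{pr:main}, a local estimate valid for all quasicircles.

The version of Theorem \ref{tm:bers} for closed surfaces is proved by Mesbah \cite{mesbah}, and we use it below. Dular \cite{dular} has extended the uniqueness theorem of \cite{DS1} to geometrically finite manifolds. Dular and Schlenker \cite{DS2} have also proved that a convex co-compact manifold is determined by the induced metric on the boundary of its convex core. All these results concern finitely generated groups.

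\section{Background material}

Throughout, $C$ denotes a universal constant which may change from line to line.

\subsection{Measured laminations and strips}

We identify $\HH^2$ with the upper half-plane, and denote by $\cG$ its space of unoriented geodesics. A \emph{measured lamination} is a Radon measure on $\cG$ whose support consists of pairwise disjoint geodesics, called \emph{leaves}. A \emph{stratum} is either a leaf or a component of the complement of the union of the leaves.

Convergence of laminations always means weak-$*$ convergence. The geodesics meeting a compact set form a compact subset of $\cG$. Hence, if $\lambda_n\to\lambda$ and if segments $s_n$ converge to a segment or a point $s$, then
\begin{equation}\label{eq:usc}
\limsup_{n\to\infty}\lambda_n[s_n]\leq\lambda[s].
\end{equation}
We call $\lambda$ \emph{$M$-bounded} if $\lambda[s]\leq M$ for all segments of length at most $1$. An $\epsilon$-admissible lamination is $(2\pi/\epsilon)$-bounded.

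A \emph{strip} $S$ is the closed region between two geodesics at positive distance. Its \emph{core} is their common perpendicular, and its \emph{width} is the length of the core. The ideal boundary of $S$ consists of two arcs. Let $Q(S)\subset\cG$ be the open set of geodesics with one endpoint in the interior of each arc. All of them cross the core.

\begin{lemma}\label{lm:strip}
If $\lambda$ is $M$-bounded and $S$ is a strip with core $s$, then $\lambda(Q(S))\geq i(\lambda,s)-CM$.
\end{lemma}

\begin{proof}
Take $s=[i,ie^w]$. A geodesic crossing $s$ has endpoints $-q<0<p$ with $1\leq pq\leq e^{2w}$. If it is not in $Q(S)$, then $\min(p,q)\leq1$ or $\max(p,q)\geq e^w$. In the first case its distance $d$ to $i$ satisfies $\sinh d=(pq-1)/(p+q)\leq1$. The second case is symmetric. So it passes within distance $1$ of an endpoint of $s$. The leaves meeting a disk of radius $1$ have mass at most $CM$, since they meet the boundary of a fixed polygon containing the disk.
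\end{proof}

\subsection{Convex hulls of Jordan curves}

The facts in this subsection are standard, see \cite{thurston,EM,KT} and \cite[Section 3]{BDMS}.

Let $u:\RP^1\to\CP^1$ be an embedding with image $\Lambda$. Let $\Omega_+$ and $\Omega_-$ be the components of $\CP^1\setminus\Lambda$ on its left and right, and let $\cC\subset\HH^3$ be its convex hull. If $\Lambda$ is not a round circle, then $\cC$ has non-empty interior and its boundary has two disjoint components $\partial_\pm\cC$. The support planes along $\partial_\pm\cC$ bound round disks contained in $\Omega_\pm$. Each $\partial_\pm\cC$ is intrinsically isometric to $\HH^2$ and is bent along a measured lamination, whose atoms have weight less than $\pi$. Pulling back the endpoints by $u$ defines $\lambda_\pm(u)$. If $\Lambda$ is round, we set $\lambda_\pm(u)=0$ and count the plane $\cC$ twice in $\partial\cC$.

Define a measure $\beta$ on $\HH^3$ by integrating arclength along the bending lines against the two bending measures. Let $r:\HH^3\to\cC$ be the nearest-point projection. For a Borel set $E\subset\partial\cC$, Steiner's formula reads
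\begin{equation}\label{eq:steiner}
\operatorname{Vol}\{y:0<d(y,\cC)\leq t,\ r(y)\in E\}
=\operatorname{Area}(E)\int_0^t\cosh^2\theta\,d\theta+\beta(E)\int_0^t\sinh\theta\cosh\theta\,d\theta .
\end{equation}
Take $t=1$ and $E=\partial\cC\cap B(o,R)$. The set on the left is then contained in $B(o,R+1)$. Thus, for all $o\in\HH^3$ and $R>0$,
\begin{equation}\label{eq:area}
\operatorname{Area}(\partial\cC\cap B(o,R))+\beta(B(o,R))\leq Ce^{2R}.
\end{equation}

Suppose now that $u$ is a parameterized quasicircle. An isometry $\HH^2\to\partial_\pm\cC$ extends to a homeomorphism from the closed disk onto $\partial_\pm\cC\cup\Lambda$. So every geodesic, half-plane or strip $X\subset\HH^2$ has a counterpart $X^\pm\subset\partial_\pm\cC$, of the same kind for the intrinsic metric, whose ideal points are the images under $u$ of those of $X$. The same holds for the strata of $\lambda_\pm(u)$. This correspondence preserves inclusion and disjointness of half-planes and strips, but it does not preserve widths.

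We also need to transfer points. Let $H\subset\HH^2$ be a half-plane, let $x\in\partial H$, and let $X$ be the stratum of $\lambda_\pm(u)$ containing $x$. Whether a stratum meets a geodesic depends only on the cyclic order of their ideal points. We can therefore choose a point $x^\pm\in X^\pm\cap\partial H^\pm$. A leaf meets a segment exactly when it contains an endpoint or separates the strata of the endpoints. So, for any two points $x,y$ transferred in this way,
\begin{equation}\label{eq:transfer}
\text{the bending lines meeting the intrinsic segment $[x^\pm,y^\pm]$ have total mass }\lambda_\pm(u)\big[[x,y]\big].
\end{equation}

Finally, the theorem of Sullivan and Epstein--Marden \cite{EM} gives a universal constant $K_0$ with the following property. A Riemann map of $\Omega_\pm$ and a compatibly oriented isometry $\HH^2\to\partial_\pm\cC$ have boundary values which differ by the boundary map of a $K_0$-quasiconformal homeomorphism of $\HH^2$.

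\subsection{Parameterized quasicircles}

The \emph{visual distance} from $o\in\HH^3$ between two points of $\overline{\HH^3}\setminus\{o\}$ is the angle they subtend at $o$. We give $\CP^1$ the visual metric from the center of the ideal triangle $(0,1,\infty)$.

For a triple $\tau$ of distinct points of $\RP^1$, let $d_\tau$ be the visual metric on $\RP^1$ from the center of the ideal triangle $\tau$. For an embedding $u$, let $u^\tau$ be its composition with the M\"obius transformation sending $u(\tau)$ to $(0,1,\infty)$.

\begin{lemma}\label{lm:normal}
\begin{enumerate}
\item Let $(u_n)$ be a sequence of embeddings such that $(u_n^\tau)$ is equicontinuous for every triple $\tau$. Then every uniform limit of a subsequence of $(u_n^\tau)$ is an embedding.
\item Let $u$ be an embedding such that all the maps $u^\tau$ have the same modulus of continuity $\omega$ with respect to $d_\tau$. Then $u$ is a parameterized $K$-quasicircle, with $K$ depending only on $\omega$.
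\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $u_n=u_n^\tau\to u$. Suppose that $u(p)=u(q)$ with $p\neq q$, and choose a point $a$ of $\tau$ with $u(a)\neq u(p)$. Write $u_n=g_n\circ u_n^{(p,q,a)}$ with $g_n$ M\"obius. Both $g_n(0)$ and $g_n(1)$ tend to $u(p)$, while $g_n(\infty)\to u(a)$. So $g_n$ tends to the constant $u(p)$, locally uniformly on $\C$. By equicontinuity, the maps $u_n^{(p,q,a)}$ are uniformly bounded in $\C$ near $p$. Hence $u$ is constant near $p$.

This applies to every point of the fiber of $u(p)$, which is thus open and closed. So $u$ is constant, contrary to its normalization.

(2) The embeddings with the stated property form a family invariant under M\"obius transformations of the source and of the target. By (1), those fixing $0,1,\infty$ form an equicontinuous family whose limits are embeddings. Therefore $\eta(t)=\sup|v(x)|$, taken over these normalized maps $v$ and over $|x|\leq t$, is finite and tends to $0$ with $t$. If $u(\infty)=\infty$, this says that
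$$\frac{|u(x)-u(a)|}{|u(b)-u(a)|}\leq\eta\left(\frac{|x-a|}{|b-a|}\right)$$
for all distinct $a,b,x\in\R$. Such a quasisymmetric embedding extends to a $K(\eta)$-quasiconformal homeomorphism of the plane, by Tukia's theorem \cite{tukia}.
\end{proof}

\subsection{Quasifuchsian realizations}

Let $\Gamma$ be a torsion-free cocompact Fuchsian group. We identify measured laminations on $\HH^2/\Gamma$ with their lifts. Two of them \emph{fill} $\HH^2/\Gamma$ if every non-zero measured lamination on that surface has positive intersection with at least one of them. A quasifuchsian representation of $\Gamma$ has an equivariant limit map, which is a parameterized quasicircle. We state the two existence results we need in terms of this map.

\begin{theorem}[Bonahon--Otal \cite{BO}]\label{tm:BO}
Let $\lambda_+,\lambda_-$ fill $\HH^2/\Gamma$ and have no closed leaf of weight at least $\pi$. There is a quasifuchsian representation of $\Gamma$ whose limit map $u$ satisfies $\lambda_\pm(u)=\lambda_\pm$.
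\end{theorem}

\begin{theorem}[Mesbah \cite{mesbah}]\label{tm:mesbah}
Let $\lambda$ be a measured lamination on $\HH^2/\Gamma$ with no closed leaf of weight at least $\pi$. There is a quasifuchsian representation of $\Gamma$ whose limit map $u$ extends conformally to the lower half-plane and satisfies $\lambda_+(u)=\lambda$.
\end{theorem}

\section{A priori estimates}

\subsection{General overview}

In this section $u$ is a parameterized quasicircle whose image is not round. No constant will depend on its dilatation.

Fix $\epsilon\in(0,1]$. Given a strip $S\subset\HH^2$, draw the segment $[x,x']$ of length $\epsilon$ which is the perpendicular bisector of the core, centered on it. Let $H,H'$ be the two disjoint half-planes whose boundaries are perpendicular to $[x,x']$ at $x$ and $x'$. There is $L_0=L_0(\epsilon)$ such that, if $S$ has width at least $L_0$, then $H$ and $H'$ lie in $S$, and their ideal arcs lie in the interiors of the two ideal arcs of $S$.

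\begin{definition}
A strip $S\subset\HH^2$ is \emph{$\epsilon$-good} for $u$ if it has width at least $L_0(\epsilon)$ and, for one choice of sign, $S^\pm$ has width at least $2$ and $\lambda_\mp(u)$ is $\epsilon$-admissible.
\end{definition}

A strip \emph{separates} two arcs of $\RP^1$ if they lie in the ideal boundaries of its two complementary half-planes.

\begin{proposition}\label{pr:main}
For all $\epsilon\in(0,1]$, $M>0$ and $\rho>0$ there is an integer $N$ with the following property. Suppose that $\lambda_+(u)$ and $\lambda_-(u)$ are $M$-bounded. Let $I,I'\subset\RP^1$ be arcs separated by each of $N$ strips which are $\epsilon$-good and have disjoint interiors. Then, seen from any point $o\in\cC$, one of $u(I)$ and $u(I')$ has visual diameter at most $\rho$.
\end{proposition}

We will separate $u(I)$ from $u(I')$ by a visually small loop in $\partial\cC\cup\Lambda$, made of six arcs. Four of them run out to $\Lambda$, and are small because a convex surface has little area near $o$. The other two correspond to $[x,x']$. One of these is small because the strip is wide on its side. The last arc then has nearby endpoints, and admissibility prevents it from travelling far and folding back.

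\subsection{Area estimates}

The second statement below is a non-sharp form of a bound of Bridgeman \cite{bridgeman}.

\begin{lemma}\label{lm:packing}
There are universal constants $C_0,M_0$ such that:
\begin{enumerate}
\item In a family of intrinsic half-planes and strips of width at least $2$ in $\partial\cC$, with pairwise disjoint interiors, at most $C_0e^{2R}$ members meet a given ball $B(o,R)\subset\HH^3$.
\item The bending lines meeting an intrinsic segment of length at most $2$ have total mass at most $M_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of such a half-plane or strip is within distance $1$ of the center of an intrinsic unit disk contained in it. A member meeting $B(o,R)$ thus contains a unit disk lying in $B(o,R+2)$. These disks have disjoint interiors, so (1) follows from \eqref{eq:area}.

For (2), each bending line meeting the segment has length at least $2$ in the ball of radius $2$ about its midpoint. Apply \eqref{eq:area} again.
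\end{proof}

\subsection{Segments with bounded bending}

The angle comparison in the next proof is of the kind used in \cite{EMM}.

\begin{lemma}\label{lm:segment}
Let $\sigma$ be an intrinsic geodesic segment in $\partial\cC$.
\begin{enumerate}
\item If the bending lines crossing the interior of $\sigma$ have mass at most $\pi-\epsilon$, then $\sigma$ is within Hausdorff distance $c(\epsilon)$ of the geodesic segment of $\HH^3$ with the same endpoints.
\item If $\sigma$ avoids $B(o,R)$ and the bending lines meeting it have mass at most $\Theta$, then its visual diameter from $o$ is at most $C(1+\Theta)e^{-R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Morse lemma, it is enough to show that $d_{\HH^3}(\sigma(t),\sigma(t'))\geq\sin(\epsilon/2)|t-t'|$ in the arclength parameterization. The surface is obtained by bending $\HH^2$ along its bending measure, and this operation is a limit of bendings along finitely many lines \cite{EM,KT}. So we may assume that $\sigma$ is a polygonal path with total exterior angle at most $\pi-\epsilon$.

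Choose a time $t_0$ and a unit vector $v$ at $\sigma(t_0)$ which split the total turning into two equal parts. If $\sigma(t_0)$ is a corner, $v$ lies between the two tangent vectors there. Let $f$ be the signed distance to the plane through $\sigma(t_0)$ orthogonal to $v$. It is convex along geodesics where it is positive. Hence, for $t>t_0$, the angle between $\sigma'$ and $\nabla f$ does not increase along the edges, and at a corner it increases by at most the exterior angle. It therefore stays at most $(\pi-\epsilon)/2$. The same holds for $t<t_0$ by symmetry. So $(f\circ\sigma)'\geq\sin(\epsilon/2)$ along all edges, and the claim follows since $f$ is $1$-Lipschitz.

(2) Cut $\sigma$ into at most $1+\Theta$ pieces whose interiors are crossed by mass at most $1$. By (1), each piece is within a universal Hausdorff distance of a geodesic segment of $\HH^3$. That segment avoids $B(o,R-C)$, so the piece has visual diameter at most $Ce^{-R}$.
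\end{proof}

\subsection{Short paths to infinity}

The next lemma plays the role of a length--area argument. Its point is that both paths end at the same point of $\Lambda$.

\begin{lemma}\label{lm:escape}
Suppose that $\lambda_\pm(u)$ are $M$-bounded. Let $H\subset\HH^2$ be a half-plane and let $x\in\partial H$. Assume that $H^+$ and $H^-$ both avoid $B(o,R)$, with $R\geq1$. Then there are an ideal point $\xi$ of $H$ and paths in $H^+$ and $H^-$, from $x^+$ and $x^-$ to $u(\xi)$, with visual diameter from $o$ at most $C(1+M)Re^{-R}$.
\end{lemma}

\begin{proof}
We construct half-planes $H=H_0\supset H_1\supset\cdots$ and points $x_k\in\partial H_k$, with $x_0=x$, such that
\begin{itemize}
\item $H_k^+$ and $H_k^-$ avoid $B(o,R+k)$,
\item $d(x_k,x_{k+1})\leq C(R+k)$.
\end{itemize}
Suppose that $H_k$ and $x_k$ are given. Divide the ideal arc of $H_k$ into $N_k=\lceil C_0e^{2(R+k+1)}\rceil+2$ arcs of equal visual length from $x_k$. They span $N_k$ half-planes with disjoint interiors, each within distance $\log N_k+C$ of $x_k$. By Lemma \ref{lm:packing}, at least one of them has both counterparts disjoint from $B(o,R+k+1)$. Call it $H_{k+1}$, and let $x_{k+1}$ be its point nearest to $x_k$.

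The half-planes $H_k^\pm$ are nested and eventually avoid every ball, so their ideal arcs shrink to one point $u(\xi)$. In particular $x_k^\pm\to u(\xi)$.

The intrinsic segment $[x_k^\pm,x_{k+1}^\pm]$ lies in $H_k^\pm$. By \eqref{eq:transfer}, it is met by bending lines of mass at most $CM(R+k)$. By Lemma \ref{lm:segment}, its visual diameter is at most $C(1+M)(R+k)e^{-R-k}$. Concatenating these segments and summing over $k$ gives the result.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{pr:main}}]
By continuity of the visual metric, we may assume that $o$ is in the interior of $\cC$. Let $R\geq1$, to be chosen below, and let $N>2C_0e^{2R}$.

\textbf{Step 1}: \emph{choice of a strip.} Each of the $N$ strips contains its two half-planes $H,H'$. These give $4N$ half-planes of $\partial\cC$ with disjoint interiors. Each strip also has a counterpart of width at least $2$, on the side specified in the definition of a good strip, and these $N$ counterparts have disjoint interiors.

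Apply Lemma \ref{lm:packing} to both families. We find a strip $S$ for which $H^\pm$, $H'^\pm$ and the wide counterpart all avoid $B(o,R)$. Up to exchanging signs, the wide counterpart is $S^-$ and $\lambda_+(u)$ is $\epsilon$-admissible.

\textbf{Step 2}: \emph{a small loop.} Lemma \ref{lm:escape} provides ideal points $\xi$ of $H$ and $\xi'$ of $H'$, with paths from $x^\pm$ to $u(\xi)$ and from $x'^\pm$ to $u(\xi')$. Together with the intrinsic segments $\sigma_\pm=[x^\pm,x'^\pm]$, they form a loop $Z\subset\partial\cC\cup\Lambda$.

The segment $\sigma_-$ lies in $S^-$, so it avoids $B(o,R)$. By \eqref{eq:transfer} it is met by mass at most $M$. Lemmas \ref{lm:segment} and \ref{lm:escape} then show that the five arcs of $Z$ other than $\sigma_+$ have total visual diameter at most
$$\delta=C(1+M)Re^{-R}.$$

The endpoints of $\sigma_+$ are thus outside $B(o,R)$ and at visual distance at most $\delta$ from each other. The geodesic segment of $\HH^3$ between them stays at distance at least $\log(1/\delta)-C$ from $o$. Since $[x,x']$ has length $\epsilon$, the bending lines meeting $\sigma_+$ have mass at most $\pi-\epsilon$. By Lemma \ref{lm:segment}(1), $\sigma_+$ stays at distance at least $\log(1/\delta)-C-c(\epsilon)$ from $o$. By Lemma \ref{lm:segment}(2), its visual diameter is at most $Ce^{c(\epsilon)}\delta$.

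We now fix $R=R(\epsilon,M,\rho)$ so that $Z$ has visual diameter less than $\min(\rho,1)/2$.

\textbf{Step 3}: \emph{separation.} Radial projection from $o$ is a homeomorphism from $\partial\cC\cup\Lambda$ to $\CP^1$ which is the identity on $\Lambda$. It sends $Z$ into a round disk $V$ of visual diameter at most $\rho$.

The points $\xi,\xi'$ separate $I$ from $I'$ in $\RP^1$, and $Z$ goes from $u(\xi)$ to $u(\xi')$ in $\partial_+\cC$ and returns in $\partial_-\cC$. So, for any $p\in u(I)$ and $q\in u(I')$, the loop $Z$ is homotopic in the complement of $\{p,q\}$ to a simple closed curve separating $p$ from $q$. Hence $V$ contains $p$ or $q$. As $p$ and $q$ are arbitrary, $V$ contains $u(I)$ or $u(I')$.
\end{proof}

\section{Convex hulls with prescribed bending}

\subsection{Fuchsian approximations of admissible laminations}

The reflection construction below adapts the one used for a single lamination by Bonsante and Seppi \cite[Lemma 3.4]{BSe}. The approximations will be uniformly admissible. We do not need them to fill uniformly.

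\begin{proposition}\label{pr:approx}
Let $\lambda_+,\lambda_-$ be $\epsilon$-admissible and not both zero. There are torsion-free cocompact Fuchsian groups $\Gamma_n$ and $\Gamma_n$-invariant, $(\epsilon/2)$-admissible laminations $\lambda_\pm^n$ which fill $\HH^2/\Gamma_n$ and converge to $\lambda_\pm$.
\end{proposition}

\begin{proof}
Fix a closed disk $B\subset\HH^2$, large enough to meet a set of leaves of positive mass. By a diagonal argument, it suffices to approximate $\lambda_\pm$ on the geodesics meeting the interior of $B$. Say that a lamination $\mu$ satisfies $(*)$ if $\mu[s]\leq\pi-3\epsilon/4$ for all segments $s$ of length at most $\epsilon/2$.

\textbf{Step 1}: \emph{finite laminations.} Let $\mu_\pm$ be the restriction of $\lambda_\pm$ to the leaves meeting $B$. Approximate it by finitely supported measures on its support. Then move the leaves slightly, keeping those of the same sign disjoint, so that all the endpoints of all the leaves of both signs are distinct. We obtain finite laminations $\mu_\pm^k\to\mu_\pm$, supported in a fixed compact subset of $\cG$.

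We claim that they satisfy $(*)$ for large $k$. Otherwise, along a subsequence and for one sign, there are segments $s_k$ violating $(*)$. Let $g_k,g_k'$ be the first and last leaves meeting $s_k$. We may assume that they converge to geodesics $g,g'$. The distance between two geodesics is a continuous function of their endpoints, so $g$ and $g'$ are joined by a segment $s$ of length at most $\epsilon$. Choose segments $s_k'\to s$ joining $g_k$ to $g_k'$. Every leaf meeting $s_k$ meets $s_k'$. Now \eqref{eq:usc} contradicts the $\epsilon$-admissibility of $\mu_\pm$.

Fix a large $k$, and let $g_1,\dots,g_m$ be the leaves of $\mu_+^k$ and $\mu_-^k$.

\textbf{Step 2}: \emph{a right-angled polygon.} Around each endpoint of each $g_j$, choose a half-plane whose boundary is perpendicular to $g_j$. Take these half-planes so small that their closures in $\overline{\HH^2}$ are disjoint, and that each is at distance more than $2$ from $B$ and from the other leaves.

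Consider the gap between two consecutive half-planes. In a suitable upper half-plane model they are half-disks with centers $a<a'$ and radii $b,b'$, and the gap is $[a+b,a'-b']$. For a large integer $l$, let $t>0$ solve
$$a'-a=\sqrt{b^2+t^2}+\sqrt{b'^2+t^2}+(l-1)\sqrt2\,t .$$
Insert the $l$ half-disks of radius $t$ centered at the points $a+\sqrt{b^2+t^2}+j\sqrt2\,t$, for $0\leq j<l$. In the resulting chain, consecutive boundaries meet at right angles and non-consecutive half-disks are disjoint. The gap contains no endpoint of a leaf, and $t\to0$ as $l\to\infty$. So, for large $l$, the new half-disks are at distance more than $2$ from $B$ and from all the $g_j$.

Do this in every gap. The complement of all the open half-planes is a compact right-angled polygon $P\supset B$. Each $g_j$ crosses two sides of $P$ perpendicularly, and is at distance more than $2$ from the other sides.

\textbf{Step 3}: \emph{invariant laminations.} Let $W$ be the group generated by the reflections in the sides of $P$. Each $g_j$ is the union of the images of $g_j\cap P$ under the group generated by the reflections in the two sides it crosses. Since $P$ is a strict fundamental domain, the orbits of the $g_j$ define two locally finite $W$-invariant laminations, which agree with $\mu_\pm^k$ in $P$.

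They satisfy $(*)$. Indeed, a segment of length at most $1$ meeting a leaf can be moved by $W$ so as to meet some $g_j\cap P$. Then either it lies in $P$, or it crosses one of the two sides perpendicular to $g_j$. In the second case it meets no other leaf.

Let $\Gamma\subset W$ be a torsion-free, orientation-preserving subgroup of finite index. Filling pairs are dense among pairs of measured laminations on $\HH^2/\Gamma$: one can use attracting laminations of pseudo-Anosov maps with different supports. By \eqref{eq:usc} and cocompactness, every pair close enough to ours is $(\epsilon/2)$-admissible. Any sufficiently close filling pair therefore has the required properties.
\end{proof}

\subsection{Convergence of the bending laminations}

For families of Kleinian groups, the following continuity property is due to Keen and Series \cite{KS}. We give a proof which needs no group.

\begin{lemma}\label{lm:continuity}
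If embeddings $u_n:\RP^1\to\CP^1$ converge uniformly to an embedding $u$, then $\lambda_\pm(u_n)\to\lambda_\pm(u)$.
\end{lemma}

\begin{proof}
The convex hulls $\cC_n$ converge to $\cC$, and the projections $r_n$ converge locally uniformly to $r$. Let $\varphi$ be a continuous function on $\HH^3$ with compact support. The integral of $\varphi\circ r_n$ over $\{0<d(\cdot,\cC_n)\leq t\}$ converges to the corresponding integral for $\cC$. Using \eqref{eq:steiner} for two values of $t$, we get $\beta_n\to\beta$.

The maps induced by $u_n$ from $\cG$ to the space of geodesics of $\HH^3$ converge locally uniformly and are uniformly proper. By \eqref{eq:area}, the measures $\lambda_\pm(u_n)$ are thus locally uniformly bounded. Let $\mu_\pm$ be their limits along a subsequence, viewed through $u$ as measures on geodesics of $\HH^3$. Then $\beta$ is the integral of arclength against $\mu_++\mu_-$. If the image of $u$ is round, this gives $\mu_\pm=0$, as required.

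Otherwise, let $g$ be in the support of $\mu_\pm$. It is a limit of bending lines of $\partial_\pm\cC_n$. The round disks bounded by support planes along these lines subconverge to a disk in $\Omega_\pm$, so $g\subset\partial_\pm\cC$. Moreover $g$ lies in the support of $\beta$, which is the union of the bending lines. It cannot cross a bending line, because two crossing geodesics of $\HH^3$ contained in $\partial\cC$ span a flat piece of $\partial\cC$ around their intersection. So $g$ is itself a bending line of $\partial_\pm\cC$.

Since the bending lines are pairwise disjoint, a measure on them is determined by the integral of arclength against it. Hence $\mu_\pm=\lambda_\pm(u)$.
\end{proof}

\subsection{Compactness}

Let $(u_n)$ be a sequence of parameterized quasicircles with non-round images, such that all the $\lambda_\pm(u_n)$ are $M$-bounded. Fix $\epsilon\in(0,1]$. Call a strip \emph{eventually good} if it is $\epsilon$-good for $u_n$ for all large $n$.

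\begin{proposition}\label{pr:compact}
\begin{enumerate}
\item Suppose that every geodesic ray of $\HH^2$ contains the core of an eventually good strip. After composition with M\"obius transformations, a subsequence of $(u_n)$ converges uniformly to an embedding $u$.
\item If every strip of width $L$ is eventually good, then $u$ is a parameterized $K$-quasicircle, with $K$ depending only on $\epsilon,M,L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a triple $\tau$ and $\rho\in(0,1)$, and let $N$ be given by Proposition \ref{pr:main}. For $\xi\in\RP^1$, consider the ray from the center of $\tau$ to $\xi$. On the part of this ray at distance at least $1$ from its origin, choose $N$ successive cores of eventually good strips. Let $I$ be the ideal arc beyond the last strip, which is a neighborhood of $\xi$. Let $I'$ be the ideal arc behind the first strip.

The complement of $I'$ has $d_\tau$-length less than $2\pi/3$, so $I'$ contains two points of $\tau$. Apply Proposition \ref{pr:main} to $u_n$ for large $n$, with $o$ the center of the ideal triangle $u_n(\tau)$. Since $u_n(I')$ has visual diameter at least $2\pi/3$, we obtain
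\begin{equation}\label{eq:modulus}
\operatorname{diam}u_n^\tau(I)\leq\rho\qquad\text{for all large }n.
\end{equation}
So $(u_n^\tau)$ is equicontinuous for every $\tau$. Statement (1) follows from the Arzel\`a--Ascoli theorem and Lemma \ref{lm:normal}(1). As the limit $u$ is an embedding, $u_n^\tau\to u^\tau$ along the subsequence, for every $\tau$.

In case (2), we can take for $I$ the arc beyond distance $1+NL$ on the ray. Its $d_\tau$-radius does not depend on $\tau$ or $\xi$. Letting $n\to\infty$ in \eqref{eq:modulus} gives a modulus of continuity common to all the $u^\tau$, which depends only on $\epsilon,M,L$. We conclude by Lemma \ref{lm:normal}(2).
\end{proof}

\subsection{Proofs of Theorems \ref{tm:main} and \ref{tm:jordan}}

\begin{proof}[\textbf{Proof of Theorem \ref{tm:jordan} and of Theorem \ref{tm:main}(ii)}]
Let $\lambda_\pm$ be $\epsilon$-admissible, and let $\Gamma_n$ and $\lambda_\pm^n$ be given by Proposition \ref{pr:approx}. Theorem \ref{tm:BO} provides parameterized quasicircles $u_n$ with $\lambda_\pm(u_n)=\lambda_\pm^n$. Their images are not round, and these laminations are $(\epsilon/2)$-admissible and $(4\pi/\epsilon)$-bounded.

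Let $S$ be a strip of width at least $L_0(\epsilon/2)$ such that
\begin{equation}\label{eq:heavy}
\lambda_+(Q(S))+\lambda_-(Q(S))>2M_0 .
\end{equation}
The set $Q(S)$ is open, so \eqref{eq:heavy} holds for $\lambda_\pm^n$ when $n$ is large. For each such $n$, there is a sign for which the core of $S^\pm$ is crossed by bending lines of mass more than $M_0$. By Lemma \ref{lm:packing}(2), this $S^\pm$ has width more than $2$. So $S$ is eventually good, for the constant $\epsilon/2$.

By Lemma \ref{lm:strip}, \eqref{eq:heavy} holds as soon as the core $s$ satisfies $i(\lambda_+,s)+i(\lambda_-,s)>2M_0+C/\epsilon$. Under the hypothesis of Theorem \ref{tm:jordan}, every ray contains arbitrarily long segments with this property. Proposition \ref{pr:compact}(1) then gives a limiting embedding $u$, and $\lambda_\pm(u)=\lambda_\pm$ by Lemma \ref{lm:continuity}.

If $\lambda_+,\lambda_-$ strongly fill with constants $L,c$, every segment longer than some $L'(\epsilon,L,c)$ has this property. Proposition \ref{pr:compact}(2) shows that $u$ is a parameterized $K(\epsilon,L,c)$-quasicircle.
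\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{tm:main}(i)}]
Write $\lambda_\pm=\lambda_\pm(u)$, and let $(\gamma_n)$ be any sequence in $\mathrm{PSL}_2(\R)$. Normalize each $u\circ\gamma_n$ to fix $0,1,\infty$. By compactness of normalized $K$-quasiconformal maps, a subsequence converges uniformly to a parameterized quasicircle $v$. By Lemma \ref{lm:continuity}, $\gamma_n^*\lambda_\pm\to\lambda_\pm(v)$ along that subsequence. We use this three times.

Suppose that $\lambda_+$ is not admissible. There are segments $s_n$ of length at most $1/n$ with $\lambda_+[s_n]>\pi-1/n$. Choose $\gamma_n$ with $\gamma_n(i)\in s_n$. By \eqref{eq:usc}, $\lambda_+(v)$ has an atom of weight at least $\pi$, which is impossible. The same argument applies to $\lambda_-$.

Suppose that M\"obius images of $u(\RP^1)$ converge to a round circle. Choose $\gamma_n$ so that the images of the triples $u(\gamma_n(0,1,\infty))$ converge to three distinct points. Then the image of $v$ is round, so $\gamma_n^*\lambda_\pm\to0$. By \eqref{eq:usc}, for any fixed segment $s$, we have $\lambda_\pm[\gamma_ns]\to0$. Thus $\lambda_+,\lambda_-$ do not strongly fill.

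Suppose conversely that they do not strongly fill. There are segments $s_n$ of length tending to infinity with $i(\lambda_+,s_n)+i(\lambda_-,s_n)\to0$. Choose $\gamma_n$ so that $\gamma_n^{-1}s_n$ is centered at $i$ on the imaginary axis $g$. Crossing an open segment transversally is an open condition, so no leaf of $\lambda_\pm(v)$ crosses $g$. The counterparts $g^+$ and $g^-$ for $v$ are then geodesics of $\HH^3$ with the same endpoints. So the two sides of the convex hull of $v$ meet, and the image of $v$ is round. It is a Hausdorff limit of M\"obius images of $u(\RP^1)$.
\end{proof}

\section{Applications}

\subsection{The universal Bers slice}

\begin{proof}[\textbf{Proof of Theorem \ref{tm:bers}}]
Admissibility is necessary by Theorem \ref{tm:main}(i). Conversely, let $\lambda$ be $\epsilon$-admissible. If $\lambda=0$, take for $u$ the inclusion of $\RP^1$. Otherwise, apply Proposition \ref{pr:approx} to the pair $(\lambda,0)$, and then Theorem \ref{tm:mesbah}. We obtain parameterized quasicircles $u_n$, with non-round images, which extend conformally to the lower half-plane. The laminations $\lambda_+(u_n)$ are $(\epsilon/2)$-admissible and converge to $\lambda$.

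Quasiconformal boundary maps distort cross-ratios in a controlled way. By the theorem of Sullivan and Epstein--Marden, there are therefore universal constants $L_1,L_2$ such that, for every $n$:
\begin{itemize}
\item if a strip $S$ has width at least $L_1$, then $S^-$ has width at least $2$;
\item if two disjoint geodesics are at distance at most $1$, then their counterparts in $\partial_-\cC_n$ are at distance at most $L_2$.
\end{itemize}
Apply the second property to the first and last leaves of $\lambda_-(u_n)$ meeting a unit segment. With Lemma \ref{lm:packing}(2), it shows that $\lambda_-(u_n)$ is $M_1$-bounded for a universal $M_1$. By the first property, every strip of width $\max(L_1,L_0(\epsilon/2))$ is $(\epsilon/2)$-good for all the $u_n$.

Proposition \ref{pr:compact} gives a limit $u$ which is a parameterized $K(\epsilon)$-quasicircle, and $\lambda_+(u)=\lambda$ by Lemma \ref{lm:continuity}. Choose a coordinate in which $\infty$ lies in the component $\Omega_+$ for $u$. For large $n$, the conformal extensions of the $u_n$ are then bounded holomorphic functions, and they converge uniformly by the maximum principle. Their limit has boundary values $u$. By the argument principle, it is a conformal map onto $\Omega_-$.
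\end{proof}

\subsection{Bounds independent of the genus}

Our estimate also says where, in quasifuchsian space, the manifold of Theorem \ref{tm:BO} lies.

\begin{corollary}
Let $X$ be a closed hyperbolic surface. Let $\lambda_+,\lambda_-$ be measured laminations on $X$ whose lifts are $\epsilon$-admissible and strongly fill with constants $L,c$. The two conformal structures at infinity of a quasifuchsian manifold with bending laminations $\lambda_+,\lambda_-$ are within Teichm\"uller distance $D$ of $X$ and of its mirror image, respectively. The constant $D$ depends only on $\epsilon,L,c$, and not on the genus.
\end{corollary}

\begin{proof}
Let $u$ be the limit map. As in the proof of Theorem \ref{tm:main}(ii), all strips of some width $L'(\epsilon,L,c)$ are $\epsilon$-good for $u$. Proposition \ref{pr:compact}(2), applied to the constant sequence, shows that $u$ is a parameterized $K(\epsilon,L,c)$-quasicircle. Composing $u$ with the inverse Riemann maps of $\Omega_\pm$ gives two equivariant circle homeomorphisms, each with a $K$-quasiconformal extension. Their Douady--Earle extensions \cite{DE} are equivariant and have dilatation bounded in terms of $K$.
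\end{proof}

\end{document}
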